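\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Fpwc}{\F_{\mathrm{pwc}}}
\newcommand{\Flin}{\F_{\mathrm{lin}}}

\title{How often can a model class be falsified?\\
A counting proof of distribution-free hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
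To reject a model class on the basis of data, we need a lower confidence
bound on the smallest risk in the class. M\"uller, Luo and Barber showed
that a distribution-free bound, computed from $n$ observations at error
level $\alpha$, exceeds the minimum empirical risk on $N\geq n$
observations with probability at most $\alpha+n^2/(2N)$. Their proof
compares two sampling schemes in total variation. We show that this
comparison can be removed: it is enough to write the definition of
validity as a finite sum and discard some of its terms. This argument uses
no lemma and gives the stronger bound $\alpha/\prod_{k=0}^{n-1}(1-k/N)$,
which, when capped at one, is optimal for every $n$, $N$ and $\alpha$. We
also give a short proof of the same authors' hardness results for linear
regression.
\end{abstract}

\section{Introduction}

When a fitted model predicts poorly, the fault may lie with the fit or with
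the class $\F$ from which the model was chosen. More data can repair the
first problem, but the second calls for a different class. To put the blame
on $\F$, we must certify that every one of its members has high risk, and
we would like this certificate to hold whatever the distribution of the
data.

\citet{MLB} proved that such certificates are out of reach for very
flexible classes. If $\F$ can fit far more than $n^2$ observations
perfectly, then a procedure that sees $n$ observations does essentially no
better than one that ignores them. Their proof is an approximation
argument: it passes from sampling with replacement to sampling without
replacement, and pays the total variation distance between the two. Is this
approximation needed? We will see that a direct count replaces it, and that
the count also identifies the exact worst case.

\paragraph{Outline.}
Section~\ref{sec:background} recalls the problem and the theorem to be
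proved. The whole proof is in Section~\ref{sec:main}. Section~\ref{sec:ex}
contains two supplements, on piecewise constant and linear models, whose
proofs are in the Appendix. Section~\ref{sec:discussion} describes the
earlier work on which we draw.

\section{Problem formulation and background}\label{sec:background}

\subsection{Setting and notation}

We use the framework of \citet{MLB}. Let $\F$ be a nonempty model class and
$\ell:\F\times\Z\to[0,\infty)$ a loss. Let $Z_1,Z_2,\dots$ be i.i.d.\ from
a distribution $P$ on $\Z$, and write $\D_k=(Z_1,\dots,Z_k)$ and
$[k]=\{1,\dots,k\}$. The \emph{model class risk} and its empirical version
are
\[
R_P(\F)=\inf_{f\in\F}\E_P[\ell(f,Z_1)],\qquad
\hat R(\F,\D_k)=\inf_{f\in\F}\frac1k\sum_{j=1}^k\ell(f,Z_j).
\]
As in that paper, the statistics under discussion are understood to be
measurable.

\begin{definition}\label{def:valid}
Given $\alpha\in(0,1)$ and $n\geq1$, a map $\hat L:\Z^n\to[0,\infty]$ is a
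valid distribution-free lower bound for $\F$ at level $\alpha$ if
\[
\P_Q\bigl\{\hat L(\D_n)>R_Q(\F)\bigr\}\leq\alpha
\quad\text{for every distribution $Q$ on $\Z$.}
\]
The map may also depend on a seed $\xi\sim\mathrm{Unif}[0,1]$ that is
independent of the data, in which case all probabilities include $\xi$.
\end{definition}

For $N\geq n$, the fraction of tuples in $[N]^n$ whose entries are distinct
is
\[
\pi_{n,N}=\frac{N(N-1)\cdots(N-n+1)}{N^n}
=\prod_{k=0}^{n-1}\Bigl(1-\frac kN\Bigr).
\]

\subsection{Overview of contributions}

The main result of \citet[Theorem~4]{MLB} states that every valid $\hat L$
satisfies
\begin{equation}\label{eq:MLB}
\P_P\bigl\{\hat L(\D_n)>\hat R(\F,\D_N)\bigr\}\leq\alpha+\frac{n^2}{2N}
\quad\text{for all $P$ and all $N\geq n$.}
\end{equation}
Our principal contribution is a direct proof of~\eqref{eq:MLB}, in the same
generality and with the smaller right-hand side
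$\min\{1,\alpha/\pi_{n,N}\}$ (Theorem~\ref{thm:main}). We then check that
this value cannot be lowered (Proposition~\ref{prop:sharp}). Finally, we
shorten the longest argument in \citet{MLB}, which concerns linear models
(Theorem~\ref{thm:linear}). Neither supplement is used in the proof
of~\eqref{eq:MLB}.

\section{Hardness in the high-complexity regime: a counting proof}
\label{sec:main}

The idea is easiest to see for a deterministic $\hat L$. From a list of $N$
data points we can form $N^n$ samples of size $n$. Validity permits
$\hat L$ to exceed the minimum empirical risk of the list on at most
$\alpha N^n$ of them, while $\pi_{n,N}N^n$ of them are just as likely as
$\D_n$ to produce such an excess.

\begin{theorem}\label{thm:main}
Suppose that $\hat L$ is valid in the sense of Definition~\ref{def:valid}.
For any distribution $P$ and any $N\geq n$, the probability
$q=\P_P\{\hat L(\D_n)>\hat R(\F,\D_N)\}$ satisfies
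\[
q\leq\frac{\alpha}{\pi_{n,N}},
\qquad\text{and consequently}\qquad
q\leq\alpha+\frac{n(n-1)}{2N}.
\]
\end{theorem}

\begin{proof}
The empirical distribution $Q$ of $\D_N$ has $R_Q(\F)=\hat R(\F,\D_N)$. So
for each value of $\D_N$, Definition~\ref{def:valid} at this $Q$ reads
\begin{equation}\label{eq:sum}
\frac1{N^n}\sum_{i\in[N]^n}
\P\Bigl\{\hat L(Z_{i_1},\dots,Z_{i_n})>\hat R(\F,\D_N)\Bigm|\D_N\Bigr\}
\leq\alpha.
\end{equation}
Each term with distinct indices has expectation $q$, because permuting
$\D_N$ changes neither its law nor $\hat R(\F,\D_N)$. Dropping the other
terms and taking expectations gives $\pi_{n,N}\,q\leq\alpha$. Hence also
$q-\alpha\leq(1-\pi_{n,N})q\leq\sum_{k=0}^{n-1}k/N=n(n-1)/(2N)$, since
$\prod_k(1-x_k)\geq1-\sum_kx_k$ for $x_k\in[0,1]$.
\end{proof}

What has been saved? The earlier proof \citep[Appendix~A.2]{MLB} is itself
short, and we keep two of its ideas: applying validity at the empirical
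distribution, and using the symmetry of the data. Between these two steps,
it introduces random indices drawn with replacement, introduces a second
set drawn without replacement, and transfers the guarantee from one to the
other by citing a total variation bound. Here, both index vectors and the
cited lemma are replaced by the fact that the terms of~\eqref{eq:sum} are
nonnegative. Even the estimate of $\pi_{n,N}$ in the last line serves only
to weaken the result to the form~\eqref{eq:MLB}.

To interpret the stronger form, consider a class that interpolates $N$
observations.

\begin{corollary}\label{cor:interp}
If, in Theorem~\ref{thm:main}, $\hat R(\F,\D_N)=0$ almost surely, then
\[
\P_P\bigl\{\hat L(\D_n)>0\bigr\}
\leq\alpha\exp\Bigl\{\frac{n(n-1)}{2(N-n+1)}\Bigr\}.
\]
\end{corollary}

\begin{proof}
The left-hand side is $q$, and $(1-k/N)^{-1}=1+k/(N-k)\leq e^{k/(N-n+1)}$
for $0\leq k<n$.
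\end{proof}

Thus, once $N$ is of order $n^2$, the chance of falsifying $\F$ is at most
a constant multiple of $\alpha$, however small $\alpha$ is.

\section{Examples: sharpness and the in-between regime}\label{sec:ex}

In both examples, $Z=(X,Y)\in\R^d\times\R$ and
$\ell(f,(x,y))=(f(x)-y)^2$.

\subsection{Example: piecewise constant regression}

Did we lose anything by discarding terms from~\eqref{eq:sum}? In the worst
case we did not. Let $\Fpwc^{(m)}$ consist of the measurable functions
$\R^d\to\R$ that take at most $m$ values. The following bound is the one in
\citet[Theorem~6]{MLB}, multiplied by an independent coin flip.

\begin{proposition}\label{prop:sharp}
Let $\alpha\in(0,1)$, $N\geq n\geq2$ and $\varepsilon>0$, and put
$t=\min\{1,\alpha/(\pi_{n,N}+\varepsilon)\}$. Then
\[
\hat L(\D_n)=\varepsilon\,\hat R(\Fpwc^{(n-1)},\D_n)\,\one\{\xi\leq t\}
\]
is valid for $\Fpwc^{(N)}$ at level $\alpha$. If $X$ and $Y$ have nonatomic
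distributions under $P$, then
\[
\P_P\bigl\{\hat L(\D_n)>\hat R(\Fpwc^{(N)},\D_N)\bigr\}=t.
\]
\end{proposition}

Letting $\varepsilon\downarrow0$, we see that the supremum of $q$ over all
classes, losses, distributions and valid bounds is exactly
$\min\{1,\alpha/\pi_{n,N}\}$. The same is true for $n=1$, as shown by the
bound that equals $\infty$ with probability $\alpha$ and $0$ otherwise.

We can also ask how large $N$ can be if a class that interpolates $N$ points
is to be falsified with probability one. Corollary~\ref{cor:interp} forces
\[
N\leq\frac{n(n-1)}{2\log(1/\alpha)}+n-1.
\]
Conversely, since $\pi_{n,N}\leq e^{-n(n-1)/(2N)}$, we can take $t=1$
whenever $n\leq N<n(n-1)/(2\log(1/\alpha))$; this is the case covered by
\citet{MLB}. Their construction therefore has the optimal leading constant.
At $\alpha=0.05$ the threshold is about $0.17n^2$,
whereas~\eqref{eq:MLB} rules out only values of $N$ above about $0.53n^2$.

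\subsection{Example: linear models}

For $\Flin^{(d)}=\{x\mapsto x^\top b:b\in\R^d\}$, hardness can set in well
before $d$ reaches $n^2$. Call a distribution $Q$ \emph{noise-free} if
$Y=X^\top b$ holds $Q$-almost surely for some $b$. Let $\lambda_{n,d}(P)$
be the infimum of the total variation distances from $P^n$ to mixtures of
products $Q^n$ with $Q$ noise-free. Write $\bX$ for the $n\times d$ matrix
with rows $X_1,\dots,X_n$. The next statement collects Theorem~7,
Proposition~8 and Corollary~9 of \citet{MLB}.

\begin{theorem}[M\"uller, Luo and Barber]\label{thm:linear}
Let $P$ be a distribution on $\R^d\times\R$.
\begin{enumerate}
\item[(a)] If $\hat L$ is valid for $\Flin^{(d)}$ at level $\alpha$, then
$\P_P\{\hat L(\D_n)>0\}\leq\alpha+\lambda_{n,d}(P)$.
\item[(b)] Suppose that $P$ has a density and $d\geq n$. Let
$h=\det(\bX\Omega\bX^\top)^{-1/2}$ for a positive definite
$\Omega\in\R^{d\times d}$. If $\E_P[h]<\infty$, then
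\[
\lambda_{n,d}(P)\leq\frac12\,\E_P\Bigl|\frac{h}{\E_P[h]}-1\Bigr|.
\]
\item[(c)] Suppose that $P$ has a density, $X\sim\mathcal N(0,\Sigma)$ with
$\Sigma$ positive definite, and $d\geq n+2$. Then
\[
\lambda_{n,d}(P)\leq\frac12\sqrt{\frac{n}{d-n-1}}.
\]
\end{enumerate}
\end{theorem}

Part~(a) follows from the definitions, and the work lies in (b) and~(c).
For~(b) we use the same mixture as the original proof, but find its density
by one application of Tonelli's theorem. This avoids constructing and
comparing two joint laws for the design and the coefficient vector. For~(c),
a telescoping second moment takes the place of Pinsker's inequality and the
digamma estimates.

\section{Discussion}\label{sec:discussion}

The limit on distribution-free falsification follows from the definition of
validity, once that definition is written out at an empirical distribution.
The constant obtained in this way is already the best possible.

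\subsection{Related literature}

\paragraph{Sample--resample arguments.}
The closest earlier work is \citet{MLB}, to whom the problem, the
inequality~\eqref{eq:MLB} and both example constructions are due. Their
proof follows the sample--resample method presented in
\citet[Chapter~4]{ABB}, which rests on the comparison of sampling schemes
studied by \citet{Freedman} and \citet{Stam}. Related birthday arguments
appear in learning theory; see \citet[Lemma~5.1]{BLMT} and \citet{DP}.

\paragraph{Finite exchangeability.}
The counting principle used here is classical. Sampling with replacement,
conditioned on having no repeats, is sampling without replacement; this
fact underlies both the total variation bound and the finite de~Finetti
theorem of \citet{DF}. Multiplicative comparisons are also known in that
literature. \citet[Section~4.1]{Vovk} shows that the largest probability of
an event in $\Z^N$ under exchangeable laws is at most $N^N/N!=1/\pi_{N,N}$
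times its largest probability under i.i.d.\ laws, and that this factor is
sharp. See also \citet{YBD} for a discussion of domination inequalities as
a form of the finite de~Finetti theorem. Our observation is that using the
count directly simplifies the proof of~\eqref{eq:MLB} and makes it sharp.

\subsection{Extensions and open questions}

The proof of Theorem~\ref{thm:main} uses only that $\D_N$ is exchangeable,
and only that $\hat L$ is valid at empirical distributions of $N$ points.
It applies unchanged to any functional of the distribution, with
$\hat R(\F,\D_N)$ replaced by the plug-in estimate. On the other hand,
sharpness is a worst-case statement, and Theorem~\ref{thm:linear} shows
that a particular class can be much harder to falsify. We do not address
the question, raised by \citet{MLB}, of finding a complexity measure that
locates the transition for every class.

\appendix

\section{Proofs for the examples in Section~\ref{sec:ex}}

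\subsection{Proof of Proposition~\ref{prop:sharp} (sharpness)}

The validity argument follows \citet[Appendix~B.1]{MLB}. We use Maclaurin's
inequality \citep{HLP}: for nonnegative $p_1,\dots,p_N$ with sum one,
\[
\sum_{S\subseteq[N],\,|S|=n}\ \prod_{j\in S}p_j\leq\binom Nn N^{-n}.
\]
After multiplication by $n!$, it says that $n$ i.i.d.\ draws from a
distribution on at most $N$ points are all distinct with probability at
most $\pi_{n,N}$.

Take any $P$. We may assume $R_P(\Fpwc^{(N)})<\infty$, since validity is
otherwise automatic. Let $r>R_P(\Fpwc^{(N)})$, and choose $f\in\Fpwc^{(N)}$
with risk below $r$. If two of $f(X_1),\dots,f(X_n)$ coincide, replace each
unobserved value of $f$ by $f(X_1)$. This gives a member of $\Fpwc^{(n-1)}$
that agrees with $f$ on the sample. Hence $\hat L(\D_n)>r$ requires
$\xi\leq t$, together with at least one of the events
\[
\bigl\{f(X_1),\dots,f(X_n)\text{ are distinct}\bigr\},\qquad
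\Bigl\{\frac1n\sum_{j=1}^n\ell(f,Z_j)>\frac r\varepsilon\Bigr\}.
\]
These have probabilities at most $\pi_{n,N}$ and $\varepsilon$, by the
inequalities of Maclaurin and Markov respectively. So
$\P_P\{\hat L(\D_n)>r\}\leq t(\pi_{n,N}+\varepsilon)\leq\alpha$, and
letting $r\downarrow R_P(\Fpwc^{(N)})$ proves validity.

If both marginals are nonatomic, then almost surely the $X_j$ are distinct
and so are the $Y_j$. The first fact gives $\hat R(\Fpwc^{(N)},\D_N)=0$.
Every member of $\Fpwc^{(n-1)}$ takes the same value at two of
$X_1,\dots,X_n$, so the second gives
\[
\hat R(\Fpwc^{(n-1)},\D_n)\geq\frac1{2n}\min_{1\leq j<k\leq n}(Y_j-Y_k)^2>0.
\]
The event in the proposition therefore coincides almost surely with
$\{\xi\leq t\}$.\qed

\subsection{Proof of Theorem~\ref{thm:linear} (linear models)}

\paragraph{Part (a).}
A noise-free $Q$ has $R_Q(\Flin^{(d)})=0$. The $[0,1]$-valued statistic
$\P\{\hat L(\D_n)>0\mid\D_n\}$ thus has mean at most $\alpha$ under $Q^n$,
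and so under any mixture of such products. Its mean under $P^n$ is larger
by at most the total variation distance to that mixture.

\paragraph{Part (b).}
Let $g$ be a Borel density of $P$. For $b\in\R^d$, let $\mu_b$ be the image
of the measure $g(x,x^\top b)\,dx$ under $x\mapsto(x,x^\top b)$, and let
$M(b)$ be its total mass. Fix $c>0$ and draw
$\beta\sim\mathcal N(0,c\Omega)$. Almost every $\bx\in\R^{n\times d}$ has
rank $n$, and for such $\bx$ the Gaussian vector $\bx\beta$ has density
$(2\pi c)^{-n/2}w_c(\bx,\cdot)$, where
\[
w_c(\bx,\by)=\det(\bx\Omega\bx^\top)^{-1/2}
\exp\Bigl\{-\frac{\by^\top(\bx\Omega\bx^\top)^{-1}\by}{2c}\Bigr\}.
\]
By Tonelli's theorem, for every Borel set $A$ of samples,
\[
\E[\mu_\beta^n(A)]
=\int\E\Bigl[\one_A(\bx,\bx\beta)\prod_{j=1}^ng(x_j,x_j^\top\beta)\Bigr]d\bx
=(2\pi c)^{-n/2}\int_Aw_c\,dP^n.
\]
Since $0<w_c\leq h$, the total mass $\E[M(\beta)^n]$ is positive and
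finite. After division by this mass, the left-hand side is a mixture of the
noise-free products $(\mu_b/M(b))^n$; the mixing law is the law of $\beta$
reweighted by $M(b)^n$, and it is carried by $\{0<M(b)<\infty\}$. This
mixture has density $w_c/\E_P[w_c]$ with respect to $P^n$, so
\[
\lambda_{n,d}(P)\leq\frac12\,\E_P\Bigl|\frac{w_c}{\E_P[w_c]}-1\Bigr|.
\]
As $c\to\infty$ we have $w_c\uparrow h$, and dominated convergence gives
the claim.

\paragraph{Part (c).}
Take $\Omega=\Sigma^{-1}$. By Gram--Schmidt, $1/h$ is the product of the
distances from each row of the standard Gaussian matrix $\bX\Sigma^{-1/2}$
to the span of the preceding rows. Given those rows, the $j$th distance has
the $\chi_{d-j+1}$ distribution. So $1/h$ is a product of independent
$\chi_k$ variables, with $k=d-n+1,\dots,d$, and each such $k$ is at
least~$3$.

Write $a_k=\E[\chi_k^{-1}]$. The formula
$\E[\chi_k^{-s}]=2^{-s/2}\Gamma(\frac{k-s}2)/\Gamma(\frac k2)$, valid for
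$s<k$, gives $\E[\chi_k^{-2}]=1/(k-2)$ and $a_ka_{k+1}=1/(k-1)$. Since
$\chi_{k+1}$ is stochastically larger than $\chi_k$, we have
$a_k\geq a_{k+1}$ and so $a_k^2\geq1/(k-1)$. Therefore
\[
\frac{\E_P[h^2]}{(\E_P[h])^2}\leq\prod_{k=d-n+1}^d\frac{k-1}{k-2}
=1+\frac{n}{d-n-1}.
\]
Thus $h/\E_P[h]$ has variance at most $n/(d-n-1)$, and the result follows
from~(b) and the Cauchy--Schwarz inequality.\qed

\end{document}
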